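\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Arith}{Arith}
\DeclareMathOperator{\SArith}{SArith}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\CT}{CT}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
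  {\end{genericthm*}}

\title{Arithmetical structures on bidents and on graphs with a long path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arithmetical structure on a connected graph is a labeling of the vertices by positive integers with no common factor in which each label divides the sum of the neighboring labels. Archer, Bishop, Diaz-Lopez, Garc\'ia Puente, Glass, and Louwsma showed that on the bident with $n$ vertices the number of smooth structures has order $n^3$ and the number of all structures has the order of the Catalan numbers. We prove that the first number is $\frac23n^3-(\frac{18}{\pi^2}+o(1))n^2\log^2n$, and we find the best possible constants in their bounds for the second. We then replace the two prongs by an arbitrary connected graph. The number of smooth structures always has the order of an explicit power of the length of the tail, and the total number is always asymptotic to a constant multiple of a Catalan number. The latter statement also holds for two graphs joined by a long path.
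\end{abstract}

\section{Introduction}

Lorenzini~\cite{L89} introduced arithmetical structures to describe the intersection matrices of degenerating curves, and he proved that a connected graph carries only finitely many of them. In this paper, we determine how their number grows when a long path is attached to a fixed graph.

Our graphs are finite and connected. They may have multiple edges but not loops. If $A$ is the adjacency matrix of such a graph $G$, an \emph{arithmetical structure} on $G$ is a pair $(\vd,\vr)$ of vectors of positive integers such that $\vr$ is primitive and $(\diag(\vd)-A)\vr=\mathbf0$. We write $\Arith(G)$ for the set of these pairs and $C(n)=\frac1{n+1}\binom{2n}{n}$ for the Catalan numbers.

Braun et al.~\cite{B18} found that the path and the cycle on $n$ vertices have $C(n-1)$ and $(2n-1)C(n-1)$ arithmetical structures, respectively. Archer et al.~\cite{A20} studied the \emph{bident} $D_n$, which is obtained by attaching two leaves to one end of a path on $n-2$ vertices. They call a structure on $D_n$ \emph{smooth} if $d_v\geq2$ at every vertex other than the branch vertex, and they denote the set of smooth structures by $\SArith(D_n)$. Their main enumerative results~\cite[Theorems 4.1 and 4.9]{A20} give
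\[
\left(\tfrac1{24}+o(1)\right)n^3\leq\abs{\SArith(D_n)}\leq\left(\tfrac23+o(1)\right)n^3
\qquad\text{and}\qquad
1\leq\frac{\abs{\Arith(D_n)}-2C(n-2)}{C(n-3)}<702.
\]

Diaz-Lopez et al.~\cite{D25} later considered the \emph{coconut trees} $\CT(p,s)$, in which $s$ leaves are attached to one end of a path on $p$ vertices, and reduced the enumeration of all structures to that of the smooth ones. They also report partial results of Vetter on the Dynkin diagrams $E_n$, which we have not seen. Glass and Wagner~\cite{GW} treated the graphs $\mathcal P_{m,n}$, in which paths on $m$ and $n$ vertices are joined end to end by a double edge. They obtained asymptotic formulas for $m\leq3$ and conjectured that the number of smooth structures grows like $\binom{m+n-1}{n}$. For arbitrary graphs there is the upper bound of Keyes and Reiter~\cite{KR}, which is far larger than exponential in the number of vertices.

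Our first result, proved in Section~\ref{sec:bidents}, gives two terms of an asymptotic formula for bidents.

\begin{namedthm*}{Theorem~\ref{thm:twoterm}}
As $n\to\infty$, we have
\[
\abs{\SArith(D_n)}=\frac23n^3-\frac{18}{\pi^2}n^2\log^2n+O\bigl(n^2\log n\,(\log\log n)^3\bigr).
\]
\end{namedthm*}

The leading constant is therefore $2/3$, rather than the value near $0.6$ suggested by the data in~\cite{A20}. Convergence is slow: at $n=200$ the second term is still more than a third of the first.

For the total count, a closer look at the recursion in~\cite{A20} gives the optimal replacements for the constants $1$ and $702$.

\begin{namedthm*}{Theorem~\ref{thm:optimal}}
Let $\kappa=\sum_{m\geq4}(m-2)2^{3-m}\abs{\SArith(D_m)}=148.6728\ldots$. For $n\geq4$, we have
\[
2C(n-2)+10\,C(n-3)\leq\abs{\Arith(D_n)}<2C(n-2)+\kappa\,C(n-3),
\]
and neither constant can be improved. Moreover, $\abs{\Arith(D_n)}=(2+\kappa/4+O(1/n))\,C(n-2)$.
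\end{namedthm*}

We next show that polynomial and Catalan growth are not special to bidents. Let $G$ be a graph with a root $u_0$, and let $V$ be the set of its other vertices, with $s=\abs V\geq1$. Form $G_\ell$ by attaching a tail $u_1,\dotsc,u_\ell$ at $u_0$. Given a second such rooted graph $G'$, form $J_\ell$ by joining the two roots by a path $u_0,u_1,\dotsc,u_{\ell+1}$, where $u_{\ell+1}$ is the root of $G'$. A structure on $G_\ell$ or $J_\ell$ is \emph{path-smooth} if $d_{u_i}\geq2$ for $1\leq i\leq\ell$. We let $S(G_\ell)$ and $S(J_\ell)$ be the numbers of path-smooth structures.

Call an ordering $v_1,\dotsc,v_s$ of $V$ \emph{connected} if each $v_k$ is adjacent to one of $u_0,v_1,\dotsc,v_{k-1}$. For such an ordering, define recursively
\begin{equation}\label{eq:ek}
e_k=1+2\max_\pi\sum_{j<k,\ v_j\notin\pi}e_j,
\end{equation}
where $\pi$ runs over the paths from $u_0$ to $v_k$ whose interior vertices lie in $\{v_1,\dotsc,v_{k-1}\}$. Let $\gamma(G)$ be the maximum of $e_1+\dotsb+e_s-1$ over all connected orderings.

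\begin{namedthm*}{Theorem~\ref{thm:exponent}}
For every rooted graph $G$, we have $S(G_\ell)\asymp\ell^{\gamma(G)}$ as $\ell\to\infty$.
\end{namedthm*}

The exponent is $(3^s-3)/2$ for coconut trees with $s$ leaves, which gives $3,12,39,\dotsc$ for $s=2,3,4,\dotsc$. It is $10$ for $E_n$ and $m-1$ for $\mathcal P_{m,n}$. In particular, the conjecture of Glass and Wagner holds for each fixed $m$.

\begin{namedthm*}{Theorem~\ref{thm:catalan}}
Let $(\Gamma_\ell)$ be either of the families $(G_\ell)$ and $(J_\ell)$. Then $\kappa_\Gamma=\sum_{m\geq0}(m+1)2^{-m}S(\Gamma_m)$ is finite and positive, the ratio $\abs{\Arith(\Gamma_\ell)}/C(\ell)$ is nondecreasing in $\ell$, and
\[
\abs{\Arith(\Gamma_\ell)}=(\kappa_\Gamma+O(1/\ell))\,C(\ell).
\]
\end{namedthm*}

This covers two families proposed for study in~\cite{A20}: the affine Dynkin diagrams $\widetilde D_n$, and Y-graphs when two of the arms are fixed. The count for cycles shows that the theorem can fail if the long path lies on a cycle.

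Several questions remain. We do not obtain a closed formula for $\abs{\Arith(D_n)}$, and the error term in Theorem~\ref{thm:twoterm} is too large to explain the dependence on the parity of $n$ observed in~\cite{A20}. We also do not treat graphs in which two paths grow at once.

\section{Smooth arithmetical structures}\label{sec:smooth}

In this section, we express path-smoothness in terms of the length of a continued fraction and recall how all structures arise from the path-smooth ones. We write $x\ll y$ for $x=O(y)$, and $x\asymp y$ when $x\ll y\ll x$. Implied constants may depend on $G$ and $G'$. We abbreviate $d_{u_i}$ and $r_{u_i}$ to $d_i$ and $r_i$.

\subsection{Continued fractions}

Every rational number $x$ has a unique Hirzebruch--Jung expansion
\[
x=[c_0,\dotsc,c_m]^-\coloneqq c_0-1/(c_1-1/(\dotsb-1/c_m))
\]
with integers $c_i$ such that $c_1,\dotsc,c_m\geq2$. Put $\lambda(x)=m$. Thus $\lambda$ has period $1$, vanishes on $\ZZ$, and satisfies $\lambda(x)=1+\lambda(1/(\ceil x-x))$ for $x\notin\ZZ$.

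For rational $y>0$, put $f(y)=\lambda(1/y)$ and $\langle y\rangle=y+1-\ceil y\in(0,1]$. The function $F$ of~\cite{A20} is $F(x_1,x_2)=f(x_2/x_1)+2$ for $x_2>0$, and parts $(a)$ and $(b)$ below are versions of \cite[Lemmas 3.2 and 4.4]{A20}.

\begin{lemma}\label{lem:cf}
The following statements hold.
\begin{enumerate}[$(a)$]
\item We have $f(y+1)=f(y)+1$, and hence $f(y)=\ceil y-1+f(\langle y\rangle)\geq y-1$.
\item If $y=[a_0;a_1,\dotsc,a_r]$ is the regular continued fraction of $y$ with $r$ even, then $f(y)=a_0+a_2+\dotsb+a_r-1$.
\item Let $p/q$ be in lowest terms, and choose $p',q'$ with $p'q-pq'=1$ and $0\leq q'<q$. For rational $x>p/q$, put
\[
y=\frac1{q^2(x-p/q)}-\frac{q'}q.
\]
If $y>0$, then $\lambda(x)=\lambda(p/q)+f(y)$. In all cases, $x-p/q\geq q^{-2}(\lambda(x)+2)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, we compute $\lambda(1/(y+1))=1+\lambda(1+1/y)=1+f(y)$. Part $(b)$ follows by induction from $f(1)=0$ and $f(a_0+1/(a_1+1/y'))=a_0+f(y')$.

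For $(c)$, write $p/q=[c_0,\dotsc,c_m]^-$. The preceding convergent is $p'/q'$, read as $1/0$ if $m=0$. Hence, for $y>0$,
\[
x=\frac{py+p'}{qy+q'}=[c_0,\dotsc,c_{m-1},c_m+1/y]^-.
\]
If $m\geq1$, then $c_m+1/y>1$, so the expansion of $x$ consists of $c_0,\dotsc,c_{m-1}$ followed by the expansion of $c_m+1/y$. For every $m$ we thus get $\lambda(x)=m+f(y)$. By $(a)$, we have $y\leq\lambda(x)+1$ whatever the sign of $y$, and this gives the last claim.
\end{proof}

Yao and Knuth~\cite{YK} proved that the sum of the partial quotients of $\epsilon/N$, averaged over $1\leq\epsilon\leq N$, is asymptotic to $\frac6{\pi^2}\log^2N$. By Lemma~\ref{lem:cf}$(b)$, it follows that
\begin{equation}\label{eq:YK}
\frac1N\sum_{\epsilon=1}^Nf(\epsilon/N)\ll\log^2(2N).
\end{equation}

\subsection{Definitions and basic properties}

Let $I\subseteq V$ and $\vd\in\ZZ_{>0}^I$. Put $M_I=\diag(\vd)-A_I$, where $A_I$ is the principal submatrix of $A$ indexed by $I$. We call $\vd$ \emph{admissible} if $M_I$ is positive definite. Restrictions of admissible vectors are admissible.

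Let $\va_I$ be the column of $A$ indexed by $u_0$, restricted to $I$. For $w\in V\setminus I$, let $\vb_w$ be the corresponding restriction of the column indexed by $w$. For admissible $\vd$, define
\[
Q_I=\det M_I,\qquad g_I=\va_I^TM_I^{-1}\va_I,\qquad W_{I,w}=Q_I\bigl(A_{u_0w}+\vb_w^TM_I^{-1}\va_I\bigr),
\]
with $Q_\emptyset=1$ and $g_\emptyset=0$. The numbers $Q_I$, $Q_Ig_I$, and $W_{I,w}$ are integers.

Expanding a cofactor over permutations gives the standard formula $(M_I^{-1})_{vv'}=\sum_\pi Q_{I\setminus\pi}/Q_I$. Here $\pi$ runs over the paths from $v$ to $v'$ inside $I$, and parallel edges give distinct paths. Consequently
\begin{equation}\label{eq:paths}
W_{I,w}=\sum_\pi Q_{I\setminus\pi},
\end{equation}
where now $\pi$ runs over the paths from $u_0$ to $w$ with interior vertices in $I$. We will also use Hadamard's inequality $Q_I\leq\prod_{v\in I}d_v$.

\begin{lemma}\label{lem:schur}
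For admissible vectors, the entries of $M_I^{-1}$ are $O(1)$, and so $W_{I,w}\ll Q_I$. If $\vd\in\ZZ_{>0}^V$ is admissible and $I\neq V$, then
\[
0<g_V-g_I\ll\max_{w\in V\setminus I}\frac{W_{I,w}^2}{Q_I^2d_w}.
\]
\end{lemma}

\begin{proof}
By Dickson's lemma, the set of admissible vectors on $I$ has finitely many minimal elements (compare~\cite{CV,L89}). Increasing $\vd$ cannot decrease the least eigenvalue of $M_I$, so this eigenvalue is $\gg1$. This proves the first claim. It also shows that $\diag(\vd)=M_V+A_V\ll M_V$ as quadratic forms, and therefore that $M_V^{-1}\ll\diag(\vd)^{-1}$.

The Schur complement formula gives $g_V-g_I=\vc^TM_V^{-1}\vc$, where $\vc$ vanishes on $I$ and $c_w=W_{I,w}/Q_I$ for $w\notin I$. Since $G$ is connected, \eqref{eq:paths} shows that $\vc\neq\mathbf0$. Both inequalities follow.
\end{proof}

\begin{proposition}\label{prop:bijection}
Restricting $\vd$ to $V$ gives a bijection between the path-smooth structures on $G_\ell$ and the admissible vectors $\vd\in\ZZ_{>0}^V$ with $\lambda(g_V)=\ell$.
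\end{proposition}

\begin{proof}
Let $(\vd,\vr)$ be a structure on $G_\ell$. For $\mathbf z\in\mathbb R^V$, extended by $z_{u_0}=0$, the equations at the vertices of $V$ give
\begin{equation}\label{eq:posdef}
\mathbf z^TM_V\mathbf z=\sum_{\text{edges $vw$ of $G$}}r_vr_w\left(\frac{z_v}{r_v}-\frac{z_w}{r_w}\right)^2.
\end{equation}
Hence the restriction of $\vd$ is admissible, and $\vr|_V=r_0M_V^{-1}\va_V$. With $r_{\ell+1}=0$, the remaining equations read $g_V=d_0-r_1/r_0$ and $r_{i-1}/r_i=d_i-r_{i+1}/r_i$. Thus $g_V=[d_0,\dotsc,d_\ell]^-$. For a path-smooth structure, this is the Hirzebruch--Jung expansion of $g_V$.

Conversely, let $\vd\in\ZZ_{>0}^V$ be admissible with $\lambda(g_V)=\ell$. The vector $M_V^{-1}\va_V$ is positive by the path formula, so $g_V>0$. The expansion of $g_V$ supplies $d_0\geq1$ and $d_1,\dotsc,d_\ell\geq2$. The equations above then determine a unique positive primitive vector $\vr$.
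\end{proof}

\subsection{Smoothing and subdivision}

The next result is the ballot number recursion of~\cite{B18} and~\cite[Section 2]{A20}. We include a proof for our more general families.

\begin{proposition}\label{prop:ballot}
If $(\Gamma_\ell)$ is either $(G_\ell)$ or $(J_\ell)$, then
\[
\abs{\Arith(\Gamma_\ell)}=\sum_{m=0}^\ell\frac{m+1}{\ell+1}\binom{2\ell-m}{\ell}S(\Gamma_m).
\]
\end{proposition}

\begin{proof}
For a tail, put $r_{\ell+1}=0$. If $d_i=1$ with $1\leq i\leq\ell$, then $r_i=r_{i-1}+r_{i+1}$. Removing $u_i$ from the path and keeping the other $r$-values gives a structure on $\Gamma_{\ell-1}$. Two removable vertices are never adjacent, since that would force $r_{i-1}+r_{i+2}=0$. Removals therefore commute, and the vertices that survive repeated removal do not depend on the order. They carry a path-smooth structure on some $\Gamma_m$.

To reverse the process, we fill the $m+1$ gaps $(r_i,r_{i+1})$, $0\leq i\leq m$, by repeatedly inserting the sum of two consecutive labels. Each insertion splits a gap in two, so a filling of one gap with $j$ vertices is described by one of the $C(j)$ binary trees with $j$ nodes. The filling determines the tree, because the root is the leftmost inserted vertex of least label. The number of ways to reach $\Gamma_\ell$ is thus the coefficient of $x^{\ell-m}$ in $(\sum_jC(j)x^j)^{m+1}$, which is $\frac{m+1}{\ell+1}\binom{2\ell-m}{\ell}$.
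\end{proof}

\section{Bounds for arbitrary graphs}\label{sec:bounds}

In this section, we prove the following theorem and give a polynomial bound for $S(J_\ell)$.

\begin{theorem}\label{thm:exponent}
For every rooted graph $G$, we have $S(G_\ell)\asymp\ell^{\gamma(G)}$ as $\ell\to\infty$.
\end{theorem}

We will choose the entries of $\vd$ one at a time. The following lemma describes a single step and extends the periodicity found for bidents in~\cite[Corollary 3.4]{A20}. Write $\delta_I=\gcd(Q_Ig_I,Q_I)$, so that $g_I$ has denominator $Q_I/\delta_I$.

\begin{lemma}\label{lem:step}
Fix an admissible vector on $I$ and a vertex $w\in V\setminus I$ with $W=W_{I,w}>0$. Put $I'=I\cup\{w\}$. There are numbers $0\leq\xi\ll1$ and $0\leq\theta<1$, independent of $d_w$, such that the following hold with $y=\delta_I^2(d_w-\xi)/W^2-\theta$.
\begin{enumerate}[$(a)$]
\item We have $Q_{I'}=Q_I(d_w-\xi)$, and the extension to $I'$ is admissible exactly when $d_w>\xi$.
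\item If $y>0$, then the extension is admissible and $\lambda(g_{I'})=\lambda(g_I)+f(y)$.
\item If $\delta_I=1$, then $y=(d_w+\nu)/W^2$ for an integer $\nu$ independent of $d_w$, and admissible extensions satisfy $\delta_{I'}=\gcd(d_w+\nu,W^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\xi=\vb_w^TM_I^{-1}\vb_w$. The Schur complement formula gives $(a)$ and
\[
g_{I'}-g_I=\frac{W^2}{Q_I^2(d_w-\xi)}=\frac{W^2}{Q_IQ_{I'}}.
\]
Applying Lemma~\ref{lem:cf}$(c)$ with $p/q=g_I$, $x=g_{I'}$, and $\theta=q'/q$ proves $(b)$.

Suppose that $\delta_I=1$, so $q=Q_I$. For an admissible extension, put $P=Q_{I'}g_{I'}$ and $j=p'Q_{I'}-q'P$. Then $qP-pQ_{I'}=W^2$, so $(j,W^2)$ is obtained from $(P,Q_{I'})$ by a unimodular substitution. It follows that $\delta_{I'}=\gcd(j,W^2)$ and $Q_{I'}=jq+W^2q'$. The last equation says that $j=d_w-\xi-W^2\theta=W^2y$. Hence $\nu=-\xi-W^2\theta$ is an integer.
\end{proof}

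Given a connected ordering, we write $x_k$ for $d_{v_k}$. We write $Q_k$, $g_k$, and $\delta_k$ for the quantities attached to $\{v_1,\dotsc,v_k\}$. We write $W_k$, $y_k$, and $\nu_k$ for those attached to the step that adds $v_k$.

\subsection{Upper bound for a tail}

As in the classical finiteness proof for Egyptian fractions, we show that at each stage one of the remaining entries is small.

\begin{proposition}\label{prop:upper}
For $\ell\geq1$, we have $S(G_\ell)\ll\ell^{\gamma(G)}$.
\end{proposition}

\begin{proof}
Let $\vd$ be admissible with $\lambda(g_V)=\ell$. For any $I\neq V$, Lemmas~\ref{lem:cf}$(c)$ and~\ref{lem:schur} give
\[
\frac1{Q_I^2(\ell+2)}\leq g_V-g_I\ll\max_{w\notin I}\frac{W_{I,w}^2}{Q_I^2d_w}.
\]
Hence some $w\notin I$ has $W_{I,w}>0$ and $d_w\ll\ell W_{I,w}^2$. Starting from $I=\emptyset$, we obtain a connected ordering with $x_k\ll\ell W_k^2$ for all $k$. By \eqref{eq:ek}, \eqref{eq:paths}, Hadamard's inequality, and induction, we then have $W_k^2\ll\ell^{e_k-1}$ and $x_k\ll\ell^{e_k}$.

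For each of the finitely many orderings, there are thus $O(\ell^{e_1+\dotsb+e_{s-1}})$ choices of $x_1,\dotsc,x_{s-1}$. Fix one of them. By Lemma~\ref{lem:step}, at most $W_s^2$ admissible values of $x_s$ have $y_s\leq0$. If $y_s>0$, then increasing $x_s$ by $W_s^2$ increases both $y_s$ and $\lambda(g_V)$ by $\delta_{s-1}^2$. Each residue class modulo $W_s^2$ therefore contains at most one $x_s$ with $y_s>0$ and $\lambda(g_V)=\ell$. This leaves at most $2W_s^2\ll\ell^{e_s-1}$ choices of $x_s$, and Proposition~\ref{prop:bijection} completes the proof.
\end{proof}

\subsection{Lower bound for a tail}

For the lower bound, we must prevent cancellation in the fractions $g_k$. We do so with a simple form of Ekedahl's sieve~\cite{E91}.

\begin{proposition}\label{prop:lower}
For large $\ell$, there are $\gg\ell^{\gamma(G)}$ structures on $G_\ell$ with $d_v\geq2$ for all $v\neq u_0$.
\end{proposition}

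\begin{proof}
Fix a connected ordering that attains $\gamma(G)$, and consider a box
\[
t_k\ell^{e_k}<x_k\leq2t_k\ell^{e_k}\qquad(1\leq k\leq s-1)
\]
with constants $t_k>0$. For large $\ell$, all points of the box are admissible and all principal minors are asymptotic to the products of their diagonal entries. By~\eqref{eq:paths}, we have $W_k^2\asymp\ell^{e_k-1}$ for $k\leq s$, with constants depending on $t_1,\dotsc,t_{k-1}$. We may therefore choose $t_1,t_2,\dotsc$ in turn so that $\ell W_k^2\ll x_k\leq\ell W_k^2/(8s)$ throughout the box. Then $0<y_k\leq\ell/(8s)$ whenever $\delta_{k-1}=1$.

Each $W_k$ is a nonzero multilinear integer polynomial in $x_1,\dotsc,x_{k-1}$. Fix $z\geq s^22^{s+2}$ larger than the absolute values of all the coefficients of these polynomials, and let $\Pi$ be the product of the primes $p\leq z$. Since $Q_k-x_kQ_{k-1}$ is an integer polynomial in $x_1,\dotsc,x_{k-1}$, we can choose residue classes for $x_1,x_2,\dotsc$ in turn so that $Q_k\equiv1\pmod\Pi$ for all $k\leq s-1$. Choose a point of the box uniformly at random from these classes. For each $k\leq s-1$, we consider two bad events.

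The first is that $\delta_{k-1}=1$ and $\delta_k>1$. By Lemma~\ref{lem:step}$(c)$, some prime $p>z$ then divides both $W_k$ and $x_k+\nu_k$. If $p\leq\sqrt\ell$, each coordinate lies in a given class modulo $p$ with probability at most $2/p$. Also, $W_k$ has at most $(k-1)p^{k-2}$ zeros modulo $p$, and $\nu_k$ depends only on the earlier coordinates. Such a prime therefore contributes probability at most $s2^s/p^2$. Given the earlier coordinates, $W_k$ has $O(1)$ prime factors exceeding $\sqrt\ell$, and each of them contributes probability $O(\ell^{-1/2})$. The first event thus has probability at most $s2^s/z+o(1)$.

The second is that $\delta_{k-1}=1$ and $f(\langle y_k\rangle)>\ell/(8s)$. Given the earlier coordinates, $x_k$ lies in any given class modulo $W_k^2$ with probability $O(W_k^{-2})$. By~\eqref{eq:YK} and Markov's inequality, this event has probability $O(\ell^{-1}\log^2\ell)$.

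For large $\ell$, at least half of the points under consideration avoid all the bad events. There are $\gg\ell^{e_1+\dotsb+e_{s-1}}$ such points. Since $\delta_0=1$, each of them has $\delta_1=\dotsb=\delta_{s-1}=1$ and
\[
\lambda(g_{s-1})=\sum_{k<s}f(y_k)\leq\sum_{k<s}\bigl(y_k+f(\langle y_k\rangle)\bigr)\leq\ell/4.
\]

Fix such a point, and put $N=W_s^2\asymp\ell^{e_s-1}$. By~\eqref{eq:YK}, at least half of the $\epsilon\in\{1,\dotsc,N\}$ have $f(\epsilon/N)\leq\ell/4$. For each of these, Lemma~\ref{lem:step}$(c)$ provides an integer $x_s$ with
\[
y_s=\epsilon/N+\bigl(\ell-\lambda(g_{s-1})-f(\epsilon/N)\bigr)\geq\ell/2.
\]
The resulting vector is admissible and satisfies $\lambda(g_V)=\ell$ and $x_s\geq\ell/2$. Distinct values of $\epsilon$ give distinct values of $x_s$, so the result follows from Proposition~\ref{prop:bijection}.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} prove Theorem~\ref{thm:exponent}. They also show that the order of growth is unchanged if we require $d_v\geq2$ at any chosen vertices of $V$, as is done in the definitions of smoothness in~\cite{A20,D25,GW}.

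\begin{corollary}
For fixed $s$, the number of smooth structures on $\CT(p,s)$ has order $p^{(3^s-3)/2}$. For fixed $m$, the number on $\mathcal P_{m,n}$ has order $n^{m-1}$. The number on $E_n$, with smoothness required away from the branch vertex, has order $n^{10}$.
\end{corollary}

\begin{proof}
For a star rooted at its center, \eqref{eq:ek} gives $e_k=3^{k-1}$. For $\mathcal P_{m,n}$, the graph $G$ is a path rooted at one end, with $s=m$ and its first edge doubled, so every $e_k$ is $1$. For $E_n$, the graph $G$ is a path $a,u_0,b,c$. The connected orderings $abc$, $bac$, and $bca$ give $(e_1,e_2,e_3)=(1,3,3)$, $(1,3,7)$, and $(1,1,5)$, respectively.
\end{proof}

\subsection{Upper bound for a path joining two graphs}

On $J_\ell$, the labels along the path can decrease and then increase, so we must compare two continued fractions. Put $\phi(x)=1/(\floor x+1-x)$.

\begin{lemma}\label{lem:perturb}
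Let $z$ be rational with denominator $q$, and suppose that $0<x-z\leq q^{-2}/(2\ell+4)$. For $0\leq i\leq\ell+1$, the denominator of $\phi^i(z)$ is at most $q$, and
\[
0<\phi^i(x)-\phi^i(z)\leq2q^2(x-z).
\]
\end{lemma}

\begin{proof}
Let $z_i=\phi^i(z)$ have denominator $q_i$. Then $q_{i+1}=q_i(\floor{z_i}+1-z_i)\leq q_i$. Put $\Delta_i=q_i^2(\phi^i(x)-z_i)$. If $0<\Delta_i<1$, then $\phi^i(x)$ and $z_i$ have the same integer part, and a direct computation gives
\[
\frac1{\Delta_{i+1}}=\frac1{\Delta_i}-\frac1{q_iq_{i+1}}\geq\frac1{\Delta_i}-1.
\]
By induction, $1/\Delta_i\geq1/\Delta_0-i\geq1/(2\Delta_0)>1$ for $i\leq\ell+1$.
\end{proof}

\begin{proposition}\label{prop:bridge}
Let $V'$ be the set of nonroot vertices of $G'$, and let $t=\abs V+\abs{V'}$. For $\ell\geq1$, we have $S(J_\ell)\ll\ell^{4^t}$.
\end{proposition}

\begin{proof}
Consider a path-smooth structure. As in~\eqref{eq:posdef}, its restrictions to $V$ and $V'$ are admissible. The sequence $r_0,\dotsc,r_{\ell+1}$ is convex, so there is an index $k$ with $r_0\geq\dotsb\geq r_k\leq\dotsb\leq r_{\ell+1}$.

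Put $z_0=g_V$ and $z_i=r_{i-1}/r_i$ for $i\geq1$. For $i<k$, we have $d_i-z_i=r_{i+1}/r_i\in(0,1]$, so $d_i=\floor{z_i}+1$ and $z_{i+1}=\phi(z_i)$. Arguing in the same way from the other end, we find that
\begin{equation}\label{eq:meet}
d_k=\phi^k(g_V)+\phi^{\ell+1-k}(g_{V'}).
\end{equation}
In particular, the structure is determined by $k$ and the restriction of $\vd$ to $V\cup V'$.

Let $I\subseteq V$ and $I'\subseteq V'$ satisfy $I\cup I'\neq V\cup V'$. Put $Q=Q_IQ_{I'}$ and $\eta=(g_V-g_I)+(g_{V'}-g_{I'})$. Both summands of $\eta$ are nonnegative, and at least one is positive.

Suppose that $\eta\leq Q^{-3}/(2\ell+4)$. By~\eqref{eq:meet} and Lemma~\ref{lem:perturb}, the integer $d_k$ would then exceed a rational number with denominator at most $Q$ by a positive amount that is at most $2Q^2\eta<1/Q$. This is impossible, so $\eta\gg1/(\ell Q^3)$. Lemma~\ref{lem:schur} now provides a vertex $w\in(V\cup V')\setminus(I\cup I')$ with
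\[
d_w\ll\ell Q^3\leq\ell\prod_{v\in I\cup I'}d_v^3.
\]
Starting from the empty sets, we can therefore order $V\cup V'$ so that the $j$-th entry is $O(\ell^{4^{j-1}})$. There are $\ell+2$ choices of $k$, and $1+\sum_{j\leq t}4^{j-1}\leq4^t$.
\end{proof}

\section{Counting smooth arithmetical structures on bidents}\label{sec:bidents}

The second term of Theorem~\ref{thm:twoterm} comes from fractions $\epsilon/N$ for which $f(\epsilon/N)$ is large. Aistleitner, Borda, and Hauke~\cite{ABH} proved tail estimates for the partial quotients of fractions with a fixed denominator $N$, for thresholds up to a power of $\log N$. We need an asymptotic formula for thresholds up to a power of $N$. We obtain it by counting fractions with one large partial quotient and showing that few fractions have two.

Let $N\geq4$. For $1\leq\epsilon\leq N$, write $\epsilon/N=[a_0;a_1,\dotsc,a_r]$ with $r$ even, so that $r\ll\log N$. Let $p_i/q_i$ be the convergents, and put $\rho_i=p_iN-q_i\epsilon$. For $0\leq i<r$, the numbers $\abs{\rho_i}$ are positive and nonincreasing, $\rho_i$ is positive exactly when $i$ is odd, and
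\begin{equation}\label{eq:quotient}
a_{i+1}\leq\frac N{q_i\abs{\rho_i}}\leq a_{i+1}+2.
\end{equation}
We write $\tau$ for the divisor function, $\mu$ for the M\"obius function, and $\log^+x=\max\{\log x,0\}$.

\subsection{Fractions with a large partial quotient}

For real $h>2$, let $w(\epsilon,h)$ be the number of reduced fractions $p/q$ with $0<pN-q\epsilon\leq N/(hq)$. By Legendre's criterion these fractions are convergents, so \eqref{eq:quotient} gives
\begin{equation}\label{eq:w}
\#\{j\geq2\text{ even}:a_j\geq h\}\leq w(\epsilon,h)\leq\#\{j\geq2\text{ even}:a_j\geq h-2\}.
\end{equation}
The following count is in the spirit of~\cite{YK}.

\begin{lemma}\label{lem:one}
Uniformly for $N\geq4$ and $h>2$, we have
\[
Z(N,h)\coloneqq\sum_{\epsilon=1}^Nw(\epsilon,h)=\frac6{\pi^2}\,\frac Nh\log^+\frac Nh+O\left(\frac Nh(\log\log N)^3\right).
\]
\end{lemma}

\begin{proof}
Put $X=N/h$. The sum counts triples $(q,\rho,p\bmod q)$ with $q,\rho\geq1$, $q\rho\leq X$, $\gcd(p,q)=1$, and $pN\equiv\rho\pmod q$. It vanishes if $X<1$, so assume that $X\geq1$.

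We detect the condition $\gcd(p,q)=1$ by summing $\mu(m)$ over the common divisors $m$ of $p$ and $q$. Such an $m$ also divides $\rho$. After dividing $p$, $q$, and $\rho$ by $m$, the congruence has $g=\gcd(q,N)$ solutions if $g\mid\rho$ and none otherwise. Detecting $\gcd(q/g,N/g)=1$ in the same way gives
\[
Z(N,h)=\sum_{m\geq1}\mu(m)\sum_{ge\mid N}g\,\mu(e)\,D\left(\frac X{m^2g^2e}\right),\qquad\text{where }D(x)=\sum_{j\leq x}\tau(j).
\]
For all $X,k\geq1$, including $k>X$, we have $D(X/k)=(X/k)(\log X+O(\log2k))$. Since $\sum_{ge\mid N}\mu(e)/(ge)=1$, it follows that
\[
Z(N,h)=\frac6{\pi^2}X\log X+O\Biggl(X\sum_{t\mid N}\frac{\tau(t)\log2t}t\Biggr).
\]

To bound the last sum, we may assume that $N$ is large. With $\eta=1/\log\log N$, the sum is
\[
\ll\eta^{-1}\prod_{p\mid N}(1-p^{\eta-1})^{-2}\ll\eta^{-1}\exp\Bigl(2\sum_{p\mid N}p^{\eta-1}\Bigr).
\]
The primes $p\leq\log N$ contribute at most $\log\log\log N+O(1)$ to the inner sum, by Mertens' estimates. At most $\log N$ larger primes divide $N$, and each contributes $O(1/\log N)$. The required bound follows.
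\end{proof}

\begin{lemma}\label{lem:two}
There is an absolute constant $K\geq1$ such that, for $N\geq4$ and $H\geq1$, the number of $\epsilon$ for which at least two of $a_1,\dotsc,a_r$ are at least $H$ is $O(NH^{-2}\log^KN+\sqrt N)$.
\end{lemma}

\begin{proof}
Suppose that $a_{i+1},a_{j+1}\geq H$ with $i<j$. Then $q_j\rho_i-q_i\rho_j=k_0N$, where $k_0=q_jp_i-q_ip_j\neq0$. Since $q_i\abs{\rho_j}\leq q_j\abs{\rho_i}$, we have
\[
q_j\abs{\rho_i}=\abs{k_0}N\pm q_i\abs{\rho_j}\qquad\text{and}\qquad\abs{k_0}N\leq2q_j\abs{\rho_i}.
\]
Together with~\eqref{eq:quotient}, the inequality gives $\abs{k_0}q_i\abs{\rho_j}\leq Y\coloneqq2N/H^2$.

The number $\delta=\gcd(q_i,q_j,N)$ divides $\rho_i$, $\rho_j$, and $k_0$. The quadruple $(q_i,q_j,\rho_i,\rho_j)$ determines $\epsilon$ modulo $N/\delta$. Put $k=\abs{k_0}/\delta$ and $t=q_i\abs{\rho_j}/\delta^2$, so that $q_j\abs{\rho_i}/\delta^2=kN/\delta\pm t$. The number we seek is then at most $4\sum_{\delta\mid N}\delta\,\Sigma_\delta$, where
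\[
\Sigma_\delta=\sum_\pm\sum_{tk\leq Y_\delta}\tau(t)\,\tau(kN/\delta\pm t),\qquad Y_\delta=Y/\delta^3.
\]
Here and below, we keep only the terms in which the arguments of $\tau$ lie in $[1,N^2]$.

We use a device of van der Corput and Landreau~\cite{La}. An integer $m\leq N^2$ has at most $32$ prime factors exceeding $N^{1/16}$, counted with multiplicity. Its other prime factors can be grouped into at most $33$ products that are each at most $N^{1/8}$. Hence
\[
\tau(m)^2\ll\sum_{e\mid m,\ e\leq N^{1/8}}\tau(e)^{66}.
\]
Let $T\geq N^{1/8}$, let $\alpha\neq0$ and $\beta$ be integers, and put $g=\gcd(\alpha,\beta)$. An integer $e\leq N^{1/8}$ divides $\alpha x+\beta$ for at most $2T\gcd(e,g)/e$ values of $x\in[1,T]$. Since $\sum_{e\leq N}\tau(e)^c/e\ll(\log N)^{2^c}$ for each fixed positive integer $c$, we obtain
\begin{equation}\label{eq:divisor}
\sum_{1\leq x\leq T}\tau(\alpha x+\beta)^2\ll T\,\tau(g)^{67}(\log N)^{O(1)}.
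\end{equation}

Suppose that $Y_\delta\geq N^{1/4}$. For each $t\leq\sqrt{Y_\delta}$, apply~\eqref{eq:divisor} to the sum over $k\leq Y_\delta/t$, where $g$ divides $t$. For each $k\leq\sqrt{Y_\delta}$, use $\tau(t)\tau(m)\leq\tau(t)^2+\tau(m)^2$ and apply~\eqref{eq:divisor} to the sum over $t\leq Y_\delta/k$, where $g=1$. These cases cover all terms and give $\Sigma_\delta\ll Y_\delta\log^KN$ for an absolute constant $K$. Such values of $\delta$ contribute $O(Y\log^KN)$ in total.

If $Y_\delta<N^{1/4}$, the divisor bound gives $\Sigma_\delta\ll N^{1/100}Y_\delta$. In this case $\delta Y_\delta=Y^{1/3}Y_\delta^{2/3}\leq Y^{1/3}N^{1/6}$. Such values of $\delta$ therefore contribute
\[
\ll\tau(N)N^{1/100}Y^{1/3}N^{1/6}\ll Y^{1/3}N^{1/5}\leq Y+N^{3/10}.\qedhere
\]
\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}\label{thm:twoterm}
As $n\to\infty$, we have
\[
\abs{\SArith(D_n)}=\frac23n^3-\frac{18}{\pi^2}n^2\log^2n+O\bigl(n^2\log n\,(\log\log n)^3\bigr).
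\]
\end{theorem}

\begin{proof}
Put $\ell=n-3$ and $L=\log n$. By Proposition~\ref{prop:bijection}, the smooth structures correspond to the pairs $a,b\geq2$ with $\lambda(1/a+1/b)=\ell$. Exactly two of these pairs have $a=b$, because $\lambda(2/b)=\ceil{b/2}-1$. Hence $\abs{\SArith(D_n)}=2T_n-2$, where $T_n$ counts the pairs with $a\geq b$.

Put $c=a+b$ and $z=b^2/c$, so that $\lambda(1/a+1/b)=f(b-z)$. By Lemma~\ref{lem:cf}$(a)$ and the recursion for $\lambda$, we have $f(b-z)=b-\ceil z-1+\lambda(z)$. Thus $T_n$ counts the pairs with $b\geq2$ and $c\geq2b$ for which
\begin{equation}\label{eq:bident}
f(c/b^2)=\ell+1-b+\ceil{b^2/c}.
\end{equation}
This equation is a form of~\cite[Theorem 3.3]{A20}.

We first dispose of large $b$. Since $b-z\geq b/2$, every solution has $b\leq2\ell+2$. If $b=\ell+2$, then \eqref{eq:bident} forces $c\leq b^2$. If $b\geq\ell+3$, it forces $c<b^2/(b-\ell-2)$. The values $b\geq\ell+2$ therefore contribute $O(n^2L)$.

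Now let $2\leq b\leq\ell+1$, and put $N=b^2$ and $h=\ell+1-b$. Write $c=tN+\epsilon$ with $t\geq0$ and $1\leq\epsilon\leq N$. For $t\geq1$, the condition $c\geq2b$ is automatic and \eqref{eq:bident} reads $t+f(\epsilon/N)=h+1$. This has one solution $t\geq1$ if $f(\epsilon/N)\leq h$ and none otherwise. Let $U_b$ be the number of $\epsilon$ with $f(\epsilon/N)>h$, and let $U_b'\leq U_b$ be the number of solutions with $t=0$. We have shown that
\begin{equation}\label{eq:T}
T_n=\frac{n^3}3-\sum_{b=2}^{\ell+1}(U_b-U_b')+O(n^2L).
\end{equation}

Put $h_0=L^{K+7}$, with $K$ as in Lemma~\ref{lem:two}. For $h\geq1$, Lemma~\ref{lem:cf}$(b)$, \eqref{eq:w}, and Lemma~\ref{lem:one} give
\[
hU_b\leq\sum_{\epsilon=1}^N\min\{f(\epsilon/N),h\}\ll NL+\sum_{3\leq i\leq h}Z(N,i)\ll NL\log2h.
\]
The terms with $0\leq h\leq h_0$ therefore contribute $O(n^2L\log^2L)$ to the sum in~\eqref{eq:T}.

Suppose that $h>h_0$, and put $H=h/L^3$. Call $\epsilon$ \emph{exceptional} if two of its partial quotients are at least $H$, and let $R_b$ be the number of exceptional $\epsilon$. By Lemma~\ref{lem:two},
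\begin{equation}\label{eq:exceptional}
\sum_{h>h_0}LR_b\ll\sum_{h_0<h<n}\left(\frac{n^2L^{K+7}}{h^2}+nL\right)\ll n^2L.
\end{equation}

For any $\epsilon$, the partial quotients smaller than $H$ have sum $O(HL)=O(h/L^2)$. Put $h_\pm=h(1\pm K_1/L^2)$, where $K_1$ is a sufficiently large absolute constant. For large $n$ and nonexceptional $\epsilon$, Lemma~\ref{lem:cf}$(b)$ and~\eqref{eq:w} give the following statements.
\begin{itemize}
\item We have $w(\epsilon,h_+)\leq w(\epsilon,h_-)\leq1$.
\item If $f(\epsilon/N)>h$, then some even-indexed partial quotient is at least $h_-$. Hence $w(\epsilon,h_-)=1$ and $a_1<H$.
\item If $w(\epsilon,h_+)=1$, then $f(\epsilon/N)\geq h_+-3>h+H+1$.
\end{itemize}
Since $w(\epsilon,h_+)\ll L$ for every $\epsilon$, it follows that
\[
Z(N,h_+)-O(LR_b)\leq U_b\leq Z(N,h_-)+R_b.
\]
If a nonexceptional $\epsilon$ is counted by $U_b'$, then $h<f(\epsilon/N)=h+\ceil{N/\epsilon}\leq h+a_1+1$. Thus $w(\epsilon,h_-)=1$ and $w(\epsilon,h_+)=0$, and so
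\[
U_b'\leq Z(N,h_-)-Z(N,h_+)+R_b.
\]
Replacing $h$ by $h_\pm$ changes the main term of Lemma~\ref{lem:one} by $O(N/h)$. Therefore
\[
U_b-U_b'=\frac6{\pi^2}\,\frac{b^2}h\log^+\frac{b^2}h+O\left(\frac{n^2\log^3L}h+LR_b\right).
\]

By~\eqref{eq:exceptional}, the error terms sum to $O(n^2L\log^3L)$. The main terms with $h>n/2$ sum to $O(n^2L)$. For $h_0<h\leq n/2$, we have $b^2=n^2+O(nh)$ and $\log^+(b^2/h)=2L-\log h+O(1)$, so these main terms sum to
\[
\frac6{\pi^2}n^2\int_{\log h_0}^L(2L-u)\,du+O(n^2L)=\frac9{\pi^2}n^2L^2+O(n^2L\log L).
\]
Substituting into~\eqref{eq:T} and doubling proves the theorem.
\end{proof}

\section{Total number of arithmetical structures}\label{sec:total}

We now pass from smooth structures to all structures. The coefficient in Proposition~\ref{prop:ballot}, divided by $C(\ell)$, is
\[
\beta_\ell(m)=\frac{m+1}{2^m}\prod_{i=0}^{m-1}\left(1-\frac i{2\ell-i}\right)\qquad(0\leq m\leq\ell).
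\]
Put $\beta_\ell(m)=0$ for $m>\ell$. For each $m$, the sequence $\beta_\ell(m)$ is nondecreasing in $\ell$, and for $\ell\geq1$ we have
\begin{equation}\label{eq:beta}
0\leq\frac{m+1}{2^m}-\beta_\ell(m)\leq\frac{m+1}{2^m}\cdot\frac{m^2}\ell.
\end{equation}
The limit of these ratios was also used in~\cite{GW}.

\begin{theorem}\label{thm:catalan}
Let $(\Gamma_\ell)$ be either of the families $(G_\ell)$ and $(J_\ell)$. Then $\kappa_\Gamma=\sum_{m\geq0}(m+1)2^{-m}S(\Gamma_m)$ is finite and positive, the ratio $\abs{\Arith(\Gamma_\ell)}/C(\ell)$ is nondecreasing in $\ell$, and
\[
\abs{\Arith(\Gamma_\ell)}=(\kappa_\Gamma+O(1/\ell))\,C(\ell).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ballot}, the ratio equals $\sum_m\beta_\ell(m)S(\Gamma_m)$, which is nondecreasing in $\ell$. The number $S(\Gamma_0)$ is finite by~\cite[Lemma 1.6]{L89}, and it is positive because of the structure $\vr=(1,\dotsc,1)$. By Propositions~\ref{prop:upper} and~\ref{prop:bridge}, $S(\Gamma_m)$ grows at most polynomially in $m$. Hence $\sum_m(m+1)^32^{-m}S(\Gamma_m)$ converges, and the result follows from~\eqref{eq:beta}.
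\end{proof}

For example, taking both $G$ and $G'$ to be a path on three vertices rooted at its center shows that $\abs{\Arith(\widetilde D_n)}/C(n)$ tends to a positive limit.

We finish by returning to bidents. The decimal value of $\kappa$ below, and nothing else in this paper, relies on the computed values in~\cite[Table 1]{A20}.

\begin{theorem}\label{thm:optimal}
Let $\kappa=\sum_{m\geq4}(m-2)2^{3-m}\abs{\SArith(D_m)}=148.6728\ldots$. For $n\geq4$, we have
\[
2C(n-2)+10\,C(n-3)\leq\abs{\Arith(D_n)}<2C(n-2)+\kappa\,C(n-3),
\]
and neither constant can be improved. Moreover, $\abs{\Arith(D_n)}=(2+\kappa/4+O(1/n))\,C(n-2)$.
\end{theorem}

\begin{proof}
In our notation, \cite[Theorem 2.12]{A20} states that
\[
\frac{\abs{\Arith(D_n)}-2C(n-2)}{C(n-3)}=\sum_{m=4}^n\beta_{n-3}(m-3)\abs{\SArith(D_m)}.
\]
The right side is strictly increasing in $n$, since the existing terms do not decrease and a new positive term is added at each step. At $n=4$ it equals $\abs{\SArith(D_4)}=10$, and by~\eqref{eq:beta} it equals $\kappa+O(1/n)$. This proves the inequalities and their optimality. The last formula follows from $C(n-3)=(\frac14+O(1/n))C(n-2)$.

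The values of $\abs{\SArith(D_m)}$ for $4\leq m\leq43$ in~\cite[Table 1]{A20} contribute $148.672809\ldots$ to $\kappa$. By~\cite[Section 4.1]{A20}, we have $\abs{\SArith(D_m)}\leq\sum_{b=2}^{2m-4}2b^2<\frac{16}3m^3$. The remaining terms therefore contribute less than $\frac{16}3\sum_{m\geq44}(m-2)m^32^{3-m}<2\cdot10^{-5}$.
\end{proof}

\end{document}
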